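\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Top}{\mathcal Top}
\newcommand{\HH}{\mathcal H}
\newcommand{\pro}{\text{pro-}}
\newcommand{\Fp}{\mathbb F_p}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Rigidification of pro-homotopy types]{Pro-homotopy types which cannot be rigidified}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 55P55; Secondary: 55U35, 55P60, 54C56, 03E05}

\keywords{pro-homotopy theory, pro-spaces, rigidification, shape theory, profinite completion}

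\begin{abstract}
An inverse system of spaces determines an object of the pro-homotopy category of Artin and Mazur. We prove that not every object arises in this way up to isomorphism, giving a negative solution to the rigidification problem for pro-homotopy types. Our examples are inverse systems of $\aleph_2$ finite complexes, which can be taken to be graphs, or to be pointed and as highly connected as we like. The cardinal $\aleph_2$ is the smallest possible. It follows that some profinite homotopy types have no rigid model, and that some inverse systems of compact polyhedra have no limit in the shape category.
\end{abstract}

\maketitle

\section{Introduction}

Inverse systems of complexes provide a way to apply homotopy theory to objects, such as schemes or compact spaces, which no single complex describes well. In the \'etale homotopy theory of Artin and Mazur \cite{am}, and in shape theory \cite{ms}, the maps in such a system are specified only up to homotopy. The resulting invariant is a \emph{pro-homotopy type}, that is, a pro-object in the homotopy category of spaces.

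For many purposes, such as forming a homotopy limit, we need a system which commutes strictly, or at least coherently. The homotopy theory of these \emph{pro-spaces} was developed by Edwards and Hastings \cite{eh} and Isaksen \cite{isaksen}, and it agrees with the $\infty$-categorical one by work of Barnea, Harpaz, and Horel \cite{bhh}. The standard pro-homotopy types have been lifted to pro-spaces one construction at a time. See \cite{friedlander} for \'etale homotopy types, \cite{ms} for shapes of spaces, and \cite{morel}, \cite{quick} for profinite completions.

The \emph{rigidification problem} asks whether such a lift always exists: is every pro-homotopy type isomorphic to the one underlying a pro-space? The problem goes back to the comparison of the two theories by Edwards and Hastings, who treat the case of towers, where the answer is yes \cite[\S 5.2]{eh}. To our knowledge the general case has remained open. It is well known that a homotopy commutative diagram need not be realizable as it stands \cite{cooke}, \cite{dks}. However, this fact does not answer the question, since an isomorphism of pro-objects may change both the indexing set and the spaces. Indeed, every inverse system in the homotopy category of finite \emph{spectra} can be rigidified, by Spanier--Whitehead duality and the representability theorem of Adams \cite{adams}. On the other hand, Christensen, Keller, and Neeman showed that the analogue of Adams's theorem fails in the derived categories of some uncountable rings \cite{ckn}.

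In this paper we show that the answer for spaces is no, even for systems of finite complexes. For each prime $p$ and each $r \geq 1$ we construct a homotopy commutative inverse system $X$ of finite pointed $(r-1)$-connected complexes of dimension $2r$, indexed by a set of cardinality $\aleph_2$. We prove in Theorem \ref{main} that $X$ is not isomorphic to a pro-space, that it is not a retract of one, and that it does not even admit a mod $p$ cohomology isomorphism to one. A variant uses only finite graphs. In Section \ref{apps} we deduce that the profinite and pro-$p$ completions of $X$ cannot be rigidified either, that $X$ is not the shape of any topological space, and that it has no inverse limit in the shape category. In Section \ref{small} we prove that every system of cardinality at most $\aleph_1$ can be rigidified, so our examples have the least possible size. No axioms beyond ZFC are used.

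The construction begins with a map which is invariant under a cyclic group up to homotopy, but not coherently so. We spread this map over a large profinite set, and then use Kuratowski's free set theorem \cite{kuratowski} to find a finite configuration on which any strict model would give a contradiction. The general strategy of turning a diagram with no lift into a large object with no lift comes from lattice theory; see the condensates of Gillibert and Wehrung \cite{gw}. The combinatorics is also close to that used by Pierce \cite{pierce} and Aoki \cite{aoki} to find cohomology classes on punctured profinite sets. Our positive result uses the ladders of Ditor \cite{ditor}, whose application to lifting problems is due to Dobbertin \cite{dobbertin}.

\section{Pro-spaces and pro-homotopy types}

Here we fix our conventions and state the results which we take from the literature.

An \emph{inverse system} in a category $\mathcal C$ is a functor $Y \colon \Lambda^{op} \rightarrow \mathcal C$, where $\Lambda$ is a directed set. We write $Y_\lambda$ for its terms and $y_{\lambda \mu} \colon Y_\mu \rightarrow Y_\lambda$, for $\lambda \leq \mu$, for its bonding maps. Inverse systems are the objects of the category $\pro \mathcal C$, with
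\[ \Hom(X,Y) = \lim_\lambda \colim_\nu \Hom_{\mathcal C}(X_\nu, Y_\lambda). \]
Allowing small cofiltered indexing categories gives an equivalent category. Reindexing along an order-preserving map of directed sets with cofinal image does not change the isomorphism class of an inverse system.

Let $\Top$ be the category of topological spaces and $\HH$ its localization at the weak homotopy equivalences, so that $\HH$ is equivalent to the homotopy category of CW complexes. If $F$ is a CW complex and $Y$ is any space, then $\Hom_{\HH}(F,Y)$ is the set $[F,Y]$ of homotopy classes of maps. A \emph{pro-space} is an object of $\pro\Top$, and a \emph{pro-homotopy type} is an object of $\pro\HH$. There is an evident functor
\[ \pi \colon \pro\Top \rightarrow \pro\HH. \]

\begin{definition}
A pro-homotopy type is \emph{rigidifiable} if it is isomorphic in $\pro\HH$ to $\pi Y$ for some pro-space $Y$.
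\end{definition}

We get the same notion if we use inverse systems of simplicial sets or, by \cite{bhh}, pro-objects in the $\infty$-category of spaces. A pointed rigidification gives an unpointed one by forgetting base points, so we prove our negative results in the unpointed setting.

Fix a prime $p$. All cohomology in this paper is singular cohomology with coefficients in $\Fp$. For a pro-homotopy type or a pro-space $Y$, we put
\[ H^*(Y) = \colim_\lambda H^*(Y_\lambda), \]
which defines a contravariant functor from $\pro\HH$ to graded rings.

The next two theorems are needed only for the applications.

\begin{theorem} \cite[\S 3]{am} \label{completion}
Let $C$ be the class of finite groups or the class of finite $p$-groups, and let $X$ be an inverse system in the homotopy category of pointed connected CW complexes. Among the pointed pro-homotopy morphisms from $X$ to systems of pointed connected complexes with all homotopy groups in $C$, there is an initial one $X \rightarrow \widehat X$.
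\end{theorem}

The object $\widehat X$ is the \emph{profinite} or \emph{pro-$p$ completion} of $X$. Artin and Mazur also consider the system $X^\natural$ formed by all Postnikov sections of the terms of $X$, together with its natural map $X \rightarrow X^\natural$.

Shape theory assigns a pro-homotopy type $\check C(Z)$ to each topological space $Z$. The \emph{shape category} has topological spaces as objects, and its morphisms from $Z$ to $Z'$ are the morphisms $\check C(Z) \rightarrow \check C(Z')$ in $\pro\HH$.

\begin{theorem} \cite[I.5, I.6]{ms} \label{shape}
For every topological space $Z$ there is a strictly commuting inverse system of polyhedra $Y$ with $\check C(Z) \cong \pi Y$. If $Z$ is the limit of an inverse system of compact polyhedra, then we can take $Y$ to be this system.
\end{theorem}

Finally, we need a special case of the free set theorem. We include its short proof.

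\begin{lemma} \cite{kuratowski} \label{free}
Let $\kappa \geq \aleph_2$ be a cardinal, and let $\Phi$ assign a finite subset of $\kappa$ to each two-element subset of $\kappa$. Then there are distinct $i,j,l \in \kappa$ such that
\[ i \notin \Phi\{j,l\}, \qquad j \notin \Phi\{i,l\}, \qquad l \notin \Phi\{i,j\}. \]
\end{lemma}

\begin{proof}
The union of $\omega_1$ and the values of $\Phi$ on pairs from $\omega_1$ has cardinality $\aleph_1$, so we can choose $l \in \kappa$ outside it. The union of $\omega$ and the sets $\Phi\{n,l\}$ for $n \in \omega$ is countable, so we can choose $j \in \omega_1$ outside it. Lastly, choose $i \in \omega$ outside the finite set $\Phi\{j,l\}$.
\end{proof}

\section{An inverse system of finite complexes} \label{construction}

Fix an integer $r \geq 1$ and an infinite cardinal $\kappa$. Let $G \subset S^1$ be the group of $p$th roots of unity, with generator $g = \exp(2\pi \sqrt{-1}/p)$. We take $1$ as the base point of $S^1$.

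We first define the complex from which our system is built. Let
\[ F_0 = (S^r \times S^1)/(\ast \times S^1), \]
and for $\zeta \in S^1$ let $\sigma_\zeta \colon S^r \rightarrow F_0$ be given by $\sigma_\zeta(x) = [x,\zeta]$. For each $\zeta \in G$, attach a copy of $S^r \times S^r$ to $F_0$ along its first factor, using $\sigma_\zeta$. The result is
\[ F = \big( F_0 \amalg (S^r \times S^r \times G) \big) \big/ \big( (x,\ast,\zeta) \sim [x,\zeta] \big). \]
It is a finite pointed complex whose cells, apart from the base point, have dimensions $r$, $r+1$, and $2r$. The group $G$ acts on $F$ by multiplication in the last coordinate. This action fixes the base point, and $g \sigma_\zeta = \sigma_{g\zeta}$.

There is an equivariant retraction $\rho \colon F \rightarrow F_0$ with $\rho(x,y,\zeta) = [x,\zeta]$. Composing it with the quotient map $F_0 \rightarrow S^r \wedge S^1$ gives a map
\[ \varphi \colon F \rightarrow S^{r+1}. \]
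The action of $g$ on $F_0$ is homotopic to the identity through rotations, so there is a pointed homotopy $\varphi g \simeq \varphi$. We also have a map $\psi \colon F \rightarrow S^r$ which collapses $F_0$ and sends $(x,y,\zeta)$ to $y$; it satisfies $\psi g = \psi$. Pulling back generators along $\varphi$ and $\psi$, we obtain $G$-invariant classes
\[ u \in H^{r+1}(F), \qquad b \in H^r(F). \]
We fix an orientation of $S^r$, and we normalize $u$ so that it takes the value $1$ on the image of the fundamental class under $S^r \times S^1 \rightarrow F_0 \subset F$. Notice that $u$ restricts to zero on $S^r \times S^r \times \{1\}$, since $\varphi$ is constant there.

Now let $V = (G \cup \{0\})^\kappa$, and for each finite subset $S \subset \kappa$ let $V_S = (G \cup \{0\})^S$. The group $G$ acts on these sets by multiplication in every coordinate, freely away from the point $0$. Regard $V_S$ as pointed at $0$, and define
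\[ X_S = S^{r+1} \vee \Big( (V_S \wedge F) \big/ \big( (gv,x) \sim (v,gx) \big) \Big). \]
For $v \neq 0$ in $V_S$, let $\iota_v \colon F \rightarrow X_S$ send $x$ to $[v,x]$. Let $\iota_0$ be $\varphi$ followed by the inclusion of $S^{r+1}$. Then for every $v \in V_S$ there is a pointed homotopy
\begin{equation} \label{iota}
\iota_{gv} \simeq \iota_v g.
\end{equation}
For $v \neq 0$ the two maps are in fact equal. If we choose a representative $v$ of each free orbit in $V_S$, then the corresponding maps $\iota_v$ identify $X_S$ with a wedge of $S^{r+1}$ and finitely many copies of $F$. In particular, $X_S$ is a finite $(r-1)$-connected complex of dimension at most $2r$.

\begin{lemma} \label{bonding}
For finite subsets $S \subseteq T$ of $\kappa$, there is a unique pointed homotopy class of maps $q_{ST} \colon X_T \rightarrow X_S$ which restricts to the class of the inclusion on $S^{r+1}$ and satisfies $q_{ST} \iota_v \simeq \iota_{v|S}$, by a pointed homotopy, for all $v \in V_T$. Furthermore, $q_{SS} \simeq \mathrm{id}$ and $q_{ST} q_{TU} \simeq q_{SU}$.
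\end{lemma}

\begin{proof}
By the wedge decomposition of $X_T$, there is a unique pointed homotopy class satisfying the condition on $S^{r+1}$ and the conditions for a set of representatives of the free orbits. The condition for $v$ implies the condition for $gv$, by \eqref{iota}, and the condition for $v=0$ follows from the one on $S^{r+1}$. The last assertion follows from uniqueness.
\end{proof}

\begin{definition}
Let $X(\kappa)$ be the inverse system in the pointed homotopy category given by the complexes $X_S$ and the classes $q_{ST}$, indexed by the finite subsets of $\kappa$. We use the same notation for the underlying object of $\pro\HH$.
\end{definition}

We use only a small part of the structure of $X(\kappa)$, which we now isolate.

\begin{definition}
A \emph{symmetric family} in a pro-homotopy type $Y$ is a collection of classes $\beta_\lambda(v) \in [F,Y_\lambda]$, one for each index $\lambda$ and each $v \in V$, such that:
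\begin{enumerate}
\item $y_{\lambda\mu} \beta_\mu(v) = \beta_\lambda(v)$ whenever $\lambda \leq \mu$,
\item for each $\lambda$, the class $\beta_\lambda(v)$ depends only on the restriction of $v$ to some finite subset of $\kappa$, and
\item $\beta_\lambda(gv) = \beta_\lambda(v) g$.
\end{enumerate}
\end{definition}

The first two conditions say exactly that $\beta$ is a morphism in $\pro\HH$ from the system $(V_S \times F)_S$ to $Y$. The third says that $\beta \tau = \beta$, where $\tau$ is the automorphism of this system given by
\[ \tau(v,x) = (gv, g^{-1}x). \]
In particular, symmetric families can be pushed forward along morphisms of $\pro\HH$. For each $v \in V$, a symmetric family gives a ring homomorphism $\beta(v)^* \colon H^*(Y) \rightarrow H^*(F)$.

\begin{definition}
A pro-homotopy type $Y$ is \emph{$\kappa$-obstructed} if it has a symmetric family $\beta$, a class $\tilde u \in H^{r+1}(Y)$, and classes $b_i \in H^r(Y)$ for $i \in \kappa$, such that:
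\begin{enumerate}
\item $\beta(v)^* \tilde u = u$ for all $v \in V$,
\item $\beta(v)^* b_i = b$ whenever $v_i \neq 0$, and
\item $\tilde u \, b_i = 0$ for all $i \in \kappa$.
\end{enumerate}
\end{definition}

This property is invariant under isomorphism in $\pro\HH$.

\begin{proposition} \label{isobstructed}
The pro-homotopy type $X(\kappa)$ is $\kappa$-obstructed.
\end{proposition}

\begin{proof}
The classes $\alpha_S(v) = [\iota_{v|S}]$ form a symmetric family $\alpha$, by Lemma \ref{bonding} and \eqref{iota}. Let $\tilde u$ be represented on $X_\emptyset = S^{r+1}$ by the generator used to define $u$. Since $\alpha_\emptyset(v) = [\varphi]$, condition (1) holds.

Identify $X_{\{i\}}$ with $S^{r+1} \vee F$ by means of $\iota_1$, and let $b_i$ be represented by the class on this wedge which restricts to $b$ on $F$. If $v_i = g^k$, then $\alpha_{\{i\}}(v) = [\iota_1 g^k]$, so condition (2) follows from the invariance of $b$. Condition (3) holds because $H^{2r+1}(X_S) = 0$ for all $S$.
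\end{proof}

\section{The obstruction to rigidification}

We now show that a strictly commuting system cannot carry the structure just described.

\begin{theorem} \label{obstruction}
If $\kappa \geq \aleph_2$, then a $\kappa$-obstructed pro-homotopy type is not rigidifiable.
\end{theorem}

Strictness allows us to represent $\tilde u$ by compatible cocycles, which we can integrate along homotopies of maps out of $F$. The relation $\tilde u \, b_i = 0$ implies that these integrals depend only on the ends of the homotopy, so each $i \in \kappa$ provides a primitive for them. We get a contradiction by comparing the primitives for three suitable indices. Before giving the proof, we set up these integrals for a single space.

Fix a singular cycle $z$ representing the fundamental class of $S^r$. Let $W$ be a space and $c$ a singular $(r+1)$-cocycle on $W$. Give mapping spaces the compact-open topology. For a singular $n$-simplex $s$ of $\Map(S^r,W)$, write $\hat s \colon S^r \times \Delta^n \rightarrow W$ for its adjoint. Using the cross product of singular chains, define a $1$-cochain $w$ on $\Map(S^r,W)$ by
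\[ w(s) = c\big(\hat s_*(z \times \Delta^1)\big) \in \Fp. \]
Since $\partial(z \times \Delta^2) = \pm z \times \partial \Delta^2$, the cochain $w$ is a cocycle. Hence its value on a path is unchanged by homotopies relative to the endpoints, and it is additive under concatenation. A loop corresponds to a map $S^r \times S^1 \rightarrow W$, and the value of $w$ on the loop is the value of $[c]$ on the image of the fundamental class.

For $0 \leq t \leq 1$, put $\zeta(t) = \exp(2\pi\sqrt{-1}\,t/p)$. Given a map $f \colon F \rightarrow W$ and a homotopy $H$ of maps $F \rightarrow W$, define
\[ d(f) = w\big(t \mapsto f \sigma_{\zeta(t)}\big), \qquad e(H) = w\big(t \mapsto H_t \sigma_1\big). \]
These numbers are natural. That is, if $y \colon W' \rightarrow W$ is a map and we use the cocycle $y^*c$ on $W'$, then $d(yf) = d(f)$ and $e(yH) = e(H)$.

\begin{lemma} \label{integrals}
The functions $d$ and $e$ have the following properties.
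\begin{enumerate}
\item If $H$ is a homotopy from $f$ to $f'$, then $d(f') - d(f) = e(Hg) - e(H)$.
\item If $f^*[c] = u$, then $\sum_{k=0}^{p-1} d(fg^k) = 1$.
\item Suppose that $b' \in H^r(W)$ satisfies $[c] \, b' = 0$, and that $f^*[c] = u$ and $f^*b' = b$. Then $e(H) = 0$ for every homotopy $H$ from $f$ to itself.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $w$ to the boundary of the square $(t,t') \mapsto H_{t'} \sigma_{\zeta(t)}$, using that $\sigma_{\zeta(1)} = g\sigma_1$.

For (2), the paths defining the numbers $d(fg^k)$ concatenate to the loop $\zeta \mapsto f\sigma_\zeta$. This loop corresponds to the composite of $S^r \times S^1 \rightarrow F$ with $f$, so the sum is $1$ by our normalization of $u$.

For (3), restrict $H$ to $S^r \times S^r \times \{1\} \subset F$ and identify its two ends, to obtain a map
\[ \bar H \colon S^r \times S^r \times S^1 \rightarrow W. \]
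Let $a_1$, $a_2$, and $\theta$ be the cohomology generators coming from the three factors, with $a_2$ the restriction of $b$. Since $u$ restricts to zero on $S^r \times S^r \times \{1\}$, the K\"unneth theorem gives
\[ \bar H^*[c] = (\varepsilon_1 a_1 + \varepsilon_2 a_2)\theta, \qquad \bar H^* b' = a_2 + x\theta \]
for some $\varepsilon_1, \varepsilon_2 \in \Fp$ and $x \in H^{r-1}(S^r \times S^r)$. Restricting to $S^r \times \ast \times S^1$ shows that $e(H) = 0$ if $\varepsilon_1 = 0$. Since $a_2^2 = 0$ and $\theta^2 = 0$, we have
\[ 0 = \bar H^*([c] \, b') = \pm \varepsilon_1 a_1 a_2 \theta, \]
and therefore $\varepsilon_1 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Suppose that $Y$ is a pro-space such that $\pi Y$ is $\kappa$-obstructed, by means of $\beta$, $\tilde u$, and $(b_i)$. Represent $\tilde u$ by a cocycle on some $Y_{\lambda_0}$, and restrict to the cofinal set of indices $\lambda \geq \lambda_0$. Pulling back gives a cocycle $c_\lambda$ on each $Y_\lambda$. Because $Y$ commutes strictly, $y_{\lambda\mu}^* c_\lambda = c_\mu$. Thus the functions $d$ and $e$ are defined for every $Y_\lambda$, and they are preserved by the bonding maps.

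We begin by constructing the primitives. For each $i \in \kappa$, choose an index $\lambda_i$ and a representative of $b_i$ in $H^r(Y_{\lambda_i})$, again denoted $b_i$, such that $[c_{\lambda_i}] \, b_i = 0$ in $H^*(Y_{\lambda_i})$. Let
\[ P_i = \{ f \colon F \rightarrow Y_{\lambda_i} \mid f^*[c_{\lambda_i}] = u, \ f^*b_i = b \}. \]
This set is a union of homotopy classes, it is closed under $f \mapsto fg$, and it contains the class $\beta_{\lambda_i}(v)$ whenever $v_i \neq 0$. Choose one map in each homotopy class in $P_i$. For $f \in P_i$, let $h_i(f)$ be the value of $e$ on a homotopy from the chosen map to $f$. By Lemma \ref{integrals}(3), this value is independent of the homotopy. We obtain a function $h_i \colon P_i \rightarrow \Fp$ such that
\begin{equation} \label{primitive}
h_i(f') - h_i(f) = e(H)
\end{equation}
for every homotopy $H$ from $f$ to $f'$.

By \eqref{primitive} and Lemma \ref{integrals}(1), the number $h_i(fg) - h_i(f) - d(f)$ depends only on the homotopy class of $f \in P_i$. For $v \in V$ with $v_i \neq 0$, we can therefore define
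\[ m_i(v) = h_i(fg) - h_i(f) - d(f), \]
where $f$ represents $\beta_{\lambda_i}(v)$. The map $fg^k$ then represents $\beta_{\lambda_i}(g^k v)$, so Lemma \ref{integrals}(2) gives
\begin{equation} \label{sum}
\sum_{k=0}^{p-1} m_i(g^k v) = -1.
\end{equation}

Next we compare two primitives. Suppose that $i \neq j$ and that $v_i$ and $v_j$ are nonzero. Choose $\lambda \geq \lambda_i, \lambda_j$ and a map $f \colon F \rightarrow Y_\lambda$ representing $\beta_\lambda(v)$, and define
\[ n_{ij}(v) = h_i(y_{\lambda_i \lambda} f) - h_j(y_{\lambda_j \lambda} f). \]
If we change $f$ by a homotopy $H$, then both terms change by $e(H)$, so the result is independent of $f$. If $\mu \geq \lambda$ and $f'$ represents $\beta_\mu(v)$, then we may take $f = y_{\lambda\mu}f'$, and strict commutativity shows that $\lambda$ and $\mu$ give the same result. Since the indexing set is directed, $n_{ij}(v)$ is independent of $\lambda$ as well. Computing with a single $\lambda$ and a single $f$, we see that
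\begin{equation} \label{cocycle}
n_{ij}(v) + n_{jl}(v) = n_{il}(v)
\end{equation}
whenever $i$, $j$, and $l$ are distinct and $v_i$, $v_j$, and $v_l$ are nonzero. Using $fg$ to compute $n_{ij}(gv)$, together with the equalities $d(y_{\lambda_i \lambda} f) = d(f) = d(y_{\lambda_j \lambda} f)$, we also get
\begin{equation} \label{shift}
n_{ij}(gv) - n_{ij}(v) = m_i(v) - m_j(v).
\end{equation}

It remains to show that these three equations are inconsistent. For each pair $\{i,j\}$, choose $\lambda \geq \lambda_i, \lambda_j$ and a finite set $\Phi\{i,j\} \subset \kappa$ such that $\beta_\lambda(v)$ depends only on the restriction of $v$ to $\Phi\{i,j\}$. The same is then true of the functions $n_{ij}$, $n_{ji}$, $m_i$, and $m_j$ on their domains. Let $i$, $j$, and $l$ be the indices provided by Lemma \ref{free}.

Consider only those points $v \in V$ for which $(v_i,v_j,v_l) = (s,t,t')$ lies in $G^3$ and all other coordinates are zero. They form a $G$-invariant set. On this set, the functions $n_{ij}$, $m_i$, and $m_j$ are independent of $t'$, since $l \notin \Phi\{i,j\}$. In the same way, $n_{il}$ and $m_i$ are independent of $t$, and $n_{jl}$ and $m_j$ are independent of $s$. We can thus write
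\[ n_{ij} = A(s,t), \quad n_{jl} = B(t,t'), \quad n_{il} = C(s,t'), \quad m_i = M(s), \quad m_j = N(t). \]
Taking $t' = 1$ in \eqref{cocycle} gives $A(s,t) = C(s,1) - B(t,1)$. Substituting into \eqref{shift}, we find that
\[ C(gs,1) - C(s,1) - M(s) = B(gt,1) - B(t,1) - N(t) \]
for all $s,t \in G$. Hence the left-hand side is independent of $s$. Its sum over the $p$ elements $s \in G$ is therefore zero in $\Fp$. However, this sum equals $-\sum_{s \in G} M(s)$, which is $1$ by \eqref{sum}. This contradiction completes the proof.
\end{proof}

Our main result now follows.

\begin{theorem} \label{main}
Let $p$ be a prime and $r \geq 1$. The system $X = X(\aleph_2)$, which consists of $\aleph_2$ finite pointed $(r-1)$-connected complexes of dimension at most $2r$, is not rigidifiable. More generally, if a morphism $s \colon X \rightarrow Y$ in $\pro\HH$ has a left inverse, or induces an isomorphism on mod $p$ cohomology, then $Y$ is not rigidifiable.
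\end{theorem}

\begin{proof}
In either case there is a homomorphism of graded rings $\eta \colon H^*(X) \rightarrow H^*(Y)$ with $s^*\eta = \mathrm{id}$. Take $\alpha$, $\tilde u$, and $b_i$ as in the proof of Proposition \ref{isobstructed}. The symmetric family $s\alpha$ and the classes $\eta(\tilde u)$ and $\eta(b_i)$ show that $Y$ is $\aleph_2$-obstructed, so Theorem \ref{obstruction} applies. Taking $s$ to be the identity gives the first statement.
\end{proof}

In particular, the functor $\pi$, and hence the induced functor from the homotopy category of pro-spaces to $\pro\HH$, is not essentially surjective, even up to retracts.

A system of zero-dimensional complexes always commutes strictly. If we do not ask for connected complexes, then rigidification already fails in the next dimension.

\begin{example} \label{graphs}
Let $F$ be the graph obtained from $S^1$ by attaching a loop at each point of $G$, with $G$ acting by rotation. Let $\varphi \colon F \rightarrow S^1$ collapse each new loop to its point of attachment, so that $\varphi g$ is freely homotopic to $\varphi$. Let $\psi \colon F \rightarrow S^1$ be a $G$-invariant map which collapses the original circle and has degree one on each new loop. These maps define linearly independent invariant classes $u, b \in H^1(F)$. Put
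\[ X_S = S^1 \amalg \Big( \big((V_S \setminus \{0\}) \times F\big) \big/ \big( (gv,x) \sim (v,gx) \big) \Big). \]
Lemma \ref{bonding} holds with disjoint unions and free homotopies in place of wedges and pointed homotopies, so we obtain an inverse system of finite graphs in $\HH$. Proposition \ref{isobstructed} holds as well, with $\tilde u$ and the $b_i$ all of degree one.

To define $d$ and $e$, replace $S^r$ by a point, so that $w = c$ and $\sigma_\zeta$ is the point $\zeta \in S^1 \subset F$. The proofs of Lemma \ref{integrals}(1) and (2) are unchanged. For (3), a homotopy from $f$ to itself gives a map $\bar H \colon F \times S^1 \rightarrow W$ with $\bar H^*[c] = u + e(H)\theta$ and $\bar H^*b' = b + x\theta$ for some $x \in \Fp$. The product of these classes is $(xu - e(H)b)\theta$. It vanishes, so $e(H) = 0$ by the independence of $u$ and $b$. The proof of Theorem \ref{obstruction} now applies word for word. Thus, for $\kappa = \aleph_2$, this system of finite graphs is not rigidifiable.
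\end{example}

\section{Applications to profinite completions and shape theory} \label{apps}

In this section $X$ denotes the system of Theorem \ref{main}. One might hope that the difficulty disappears when we pass to spaces with finite homotopy groups, as is usual in \'etale homotopy theory. Because our obstruction involves only mod $p$ cohomology, it does not.

\begin{corollary}
Let $\widehat X$ be the profinite completion or the pro-$p$ completion of $X$. Then none of $X^\natural$, $\widehat X$, and $\widehat X^\natural$ is rigidifiable.
\end{corollary}

\begin{proof}
Applying the universal property in Theorem \ref{completion} to the spaces $K(\Fp,n)$ shows that $X \rightarrow \widehat X$ is a mod $p$ cohomology isomorphism. The maps $X \rightarrow X^\natural$ and $\widehat X \rightarrow \widehat X^\natural$ are cohomology isomorphisms too, since a space and its $n$th Postnikov section have the same cohomology in degrees at most $n$. Now apply Theorem \ref{main}.
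\end{proof}

Taking $r \geq 2$ and the pro-$p$ completion, we obtain an inverse system of simply connected homotopy types, each with only finitely many nonzero homotopy groups, all of them finite $p$-groups, which does not come from a pro-space. In particular, it does not come from a profinite space in the sense of \cite{morel} or \cite{quick}.

We now turn to shape theory. The shape category embeds in $\pro\HH$, and by Theorems \ref{shape} and \ref{main} the object $X$ is not isomorphic to $\check C(Z)$, or to a retract of $\check C(Z)$, for any space $Z$. This statement does not by itself exclude a space which has the universal property of a limit with respect to other spaces only. However, the same obstruction rules out such a space.

\begin{theorem}
The inverse system $X$ has no limit in the shape category of topological spaces, nor in any full subcategory which contains the compact Hausdorff spaces.
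\end{theorem}

\begin{proof}
Suppose that $Z$ is such a limit. Its projections give a morphism $t \colon \check C(Z) \rightarrow X$ in $\pro\HH$. With the product topology, $V \times F$ is a compact Hausdorff space, and by Theorem \ref{shape} we can identify $\check C(V \times F)$ with the system $(V_S \times F)_S$. The symmetric family $\alpha$ is therefore a compatible collection of shape morphisms $V \times F \rightarrow X_S$. Hence there is a unique morphism $\beta \colon \check C(V \times F) \rightarrow \check C(Z)$ with $t\beta = \alpha$.

Since $t\beta\tau = \alpha\tau = \alpha$, uniqueness gives $\beta\tau = \beta$, so $\beta$ is a symmetric family in $\check C(Z)$. Together with the classes $t^*\tilde u$ and $t^*b_i$, it shows that $\check C(Z)$ is $\aleph_2$-obstructed. But $\check C(Z)$ is rigidifiable by Theorem \ref{shape}, which contradicts Theorem \ref{obstruction}.
\end{proof}

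\section{Rigidification of systems of cardinality $\aleph_1$} \label{small}

Lastly, we show that there are no smaller examples. Since the argument uses only lifting and factorization, we give it for an arbitrary model category.

\begin{theorem} \label{aleph1}
Let $\mathcal M$ be a model category, and let $X$ be an inverse system in $\Ho(\mathcal M)$ indexed by a directed set $I$ of cardinality at most $\aleph_1$. Then $X$ is isomorphic in $\pro\Ho(\mathcal M)$ to the image of an inverse system in $\mathcal M$.
\end{theorem}

We reindex $X$ so that each term has to be mapped to at most a pullback of earlier terms. The indexing set which we need is Ditor's, and we recall its construction. For an element $a$ of a partially ordered set, write ${\downarrow} a$ for the set of elements less than or equal to $a$.

\begin{lemma} \cite{ditor} \label{ladder}
There is a directed set $J$ of cardinality $\aleph_1$ such that, for each $j \in J$, the set $J_{<j}$ of elements strictly below $j$ is finite and has one of the following forms:
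\begin{enumerate}
\item the empty set,
\item ${\downarrow} a$ for some $a$, or
\item ${\downarrow} a \cup {\downarrow} b$, where ${\downarrow} a \cap {\downarrow} b = {\downarrow} c$ for some $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct an increasing family of countable directed sets $J_\xi$, for $\xi < \omega_1$, which satisfy the condition on predecessors, and each of which is downward closed in the later ones. Start with $J_0 = \omega$, and take unions at limit ordinals. Given $J_\xi$, choose a cofinal sequence $a_0 \leq a_1 \leq \cdots$ in it. Form $J_{\xi+1}$ by adjoining new elements $b_0, b_1, \ldots$ with
\[ {\downarrow} b_n = \{b_0, \ldots, b_n\} \cup {\downarrow} a_n. \]
The new elements form a cofinal chain, so $J_{\xi+1}$ is directed. The set of elements strictly below $b_0$ is ${\downarrow} a_0$. For $n \geq 1$, the set of elements strictly below $b_n$ is ${\downarrow} a_n \cup {\downarrow} b_{n-1}$, and ${\downarrow} a_n \cap {\downarrow} b_{n-1} = {\downarrow} a_{n-1}$. Let $J$ be the union of all the $J_\xi$.
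\end{proof}

\begin{proof}[Proof of Theorem \ref{aleph1}]
Choose a surjection $s \colon J \rightarrow I$. By induction on the size of $J_{<j}$, choose $t(j) \in I$ to be an upper bound for $s(j)$ and for the finitely many $t(j')$ with $j' < j$. Then $t$ is order-preserving and has cofinal image. After reindexing along $t$, we can assume that $I = J$. We can also assume that each $X_j$ is cofibrant.

Again by induction, we construct an inverse system $Y$ in $\mathcal M$ whose terms are fibrant and whose bonding maps are fibrations, together with weak equivalences $X_j \rightarrow Y_j$ which commute with the bonding maps in $\Ho(\mathcal M)$. Suppose that we have done so on $J_{<j}$, and let $L$ be the limit of $Y$ over this set. In the three cases of Lemma \ref{ladder}, the object $L$ is, respectively, the terminal object, $Y_a$, or $Y_a \times_{Y_c} Y_b$. In each case $L$ is fibrant and its projections to the $Y_{j'}$ are fibrations.

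We claim that there is a map $X_j \rightarrow L$ whose projection to each $Y_{j'}$ represents the composite $X_j \rightarrow X_{j'} \rightarrow Y_{j'}$ in $\Ho(\mathcal M)$. In the first case there is nothing to prove. In the second, we represent $X_j \rightarrow Y_a$ by a map in $\mathcal M$, which is possible since $X_j$ is cofibrant and $Y_a$ is fibrant. In the third, choose representatives $X_j \rightarrow Y_a$ and $X_j \rightarrow Y_b$. Their composites to $Y_c$ agree in $\Ho(\mathcal M)$ and so are homotopic. By lifting a homotopy along the fibration $Y_a \rightarrow Y_c$, we can change the first representative so that the composites are equal. The two maps then define the required map to $L$.

Factor this map as a weak equivalence $X_j \rightarrow Y_j$ followed by a fibration $Y_j \rightarrow L$, and define the bonding maps out of $Y_j$ by composing with the projections from $L$. This completes the induction. The maps $X_j \rightarrow Y_j$ give an isomorphism of inverse systems in $\Ho(\mathcal M)$.
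\end{proof}

Combining Theorems \ref{obstruction} and \ref{aleph1} with Proposition \ref{isobstructed}, we see that $X(\kappa)$ is rigidifiable if and only if $\kappa \leq \aleph_1$. In particular, $\aleph_2$ is the least cardinality of a directed set which indexes a pro-homotopy type that cannot be rigidified.

\end{document}
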